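\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\calO}{{\cal O}}
\newcommand{\iso}{\stackrel{\sim}{\rightarrow}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Degeneration of the Leray spectral sequence for moduli of hypersurfaces via the polar map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Peters and Steenbrink that the rational
Leray spectral sequence of $U_{n,d}\to U_{n,d}/\mathrm{GL}_{n+1}(\C)$ degenerates
at $E_2$, where $U_{n,d}$ is the space of non-singular forms of degree $d\ge 3$
in $n+1$ variables. The only obstructions are Chern classes, and the polar map
shows that they vanish.
\end{abstract}

\section{Introduction}

Let $U_{n,d}$ be the space of complex forms of degree $d$ in $n+1$ variables
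whose only critical point is the origin. The group $G=\mathrm{GL}_{n+1}(\C)$
acts on it from the right by $f\cdot g=f\circ g$, and for $d\ge 3$ there is a
geometric quotient $\phi:U_{n,d}\to M_{n,d}$. Cohomology is taken in the
classical topology, with rational coefficients. We reprove the following result
of Peters and Steenbrink \cite{PS}, including the multiplicative and
Hodge-theoretic assertions with which it is quoted in \cite{K}.

\begin{theorem}\label{main}
For $d\ge 3$, the Leray spectral sequence of $\phi$ degenerates at $E_2$.
Moreover, $\phi^*$ extends to an isomorphism
$$
H^\bullet(M_{n,d})\otimes H^\bullet(G)\iso H^\bullet(U_{n,d})
$$
of graded rings and of mixed Hodge structures.
\end{theorem}

As observed in \cite{PS}, the point is to show that an orbit map
$G\to U_{n,d}$ is surjective on cohomology. The earlier proofs known to us all
construct particular classes on $U_{n,d}$ and then evaluate them on an orbit.
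In \cite{PS} the classes come from subvarieties of the discriminant, and the
evaluation needs intersection multiplicities and a calculation in Chow groups.
Gorinov \cite{G} works with linking numbers and also treats complete
intersections. Gorinov and Konovalov \cite{GK}, whose proof is the closest to
ours, develop secondary Thom and Euler classes and obtain a general formula for
the orbit map in terms of the equivariant Euler class of a jet bundle.

No such evaluation is needed. For any action of $G$, the orbit map is surjective
on cohomology once the equivariant Chern classes $c_i$ of the standard
representation vanish (Theorem \ref{criterion}). Over $U_{n,d}$, the partial
derivatives of the form map a projective bundle to its dual. Comparing the
relations that define the Chern classes of the two bundles gives
$$
c_i=(1-d)^i\,c_i,
$$
and therefore $c_i=0$ for $i>0$ (Lemma \ref{polar}).

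\vspace{4mm}\noindent{\bf Remark }
The ingredients have the following sources. Section \ref{LH} is the reduction
used in \cite{PS}. Theorem \ref{criterion} is classical, being a consequence of
Borel's transgression theorem \cite{B}. We prove both for completeness. The
relations for the $c_i$ are known in equivariant Chow theory: they are those
which Fulghesu and Vistoli \cite[Sect.~4]{FV} obtain from a resolution of the
discriminant, with the hyperplane class of the space of hypersurfaces set to
zero. Their coefficients also occur in \cite{G} and \cite{GK}. That a morphism of
projective bundles constrains Chern classes is familiar from the study of
endomorphisms; see \cite{A} and \cite[Theorem 3.14]{GNZ}. What this note adds is
the observation that this constraint, applied to the polar map, replaces the
whole calculation on the orbit.

\section{The Leray-Hirsch theorem for a geometric quotient}\label{LH}

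Let $G=\mathrm{GL}_N(\C)$ act from the right, with finite stabilizers, on a
smooth connected affine variety $X$. All orbits have the same dimension, so they
are closed, and $\phi:X\to Y=\mathrm{Spec}\,\C[X]^G$ is a geometric quotient
\cite[Ch.~1, \S2]{MFK}. Since $X$ is connected, the orbit maps
$$
o_x:G\to X,\qquad g\mapsto xg,
$$
are all homotopic.

We use Luna's slice theorem \cite{Lu} in the following form. If $x$ has
stabilizer $S$, then $\phi(x)$ has a basis of open neighbourhoods $V$ with
equivariant homeomorphisms $\phi^{-1}V\cong D\times_S G$. Here $D$ is an open
ball about $0$ in a unitary representation of $S$, and $x$ corresponds to
$[0,1]$.

\begin{theorem}\label{leray}
Suppose that $o_x^*:H^\bullet(X)\to H^\bullet(G)$ is surjective, and let $s$ be
a graded linear section of it. Then the Leray spectral sequence of $\phi$
degenerates at $E_2$, and $a\otimes b\mapsto\phi^*a\cup s(b)$ is an isomorphism
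$H^\bullet(Y)\otimes H^\bullet(G)\iso H^\bullet(X)$.
\end{theorem}
{\em Proof } The space $D\times_S G$ deformation retracts onto the orbit
$S\backslash G$. Since $S$ is finite and $G$ is connected,
$H^\bullet(S\backslash G)=H^\bullet(G)^S=H^\bullet(G)$. Thus, for every $x$, the
map $o_x^*$ identifies the stalk of $R^q\phi_*\Q$ at $\phi(x)$ with $H^q(G)$.
The global classes $s(b)$ therefore trivialize this sheaf, and
$$
E_2^{p,q}=H^p(Y)\otimes H^q(G).
$$
The differentials are $H^\bullet(Y)$-linear up to sign. They kill each
$1\otimes b$, because it comes from the class $s(b)$ on $X$. So they all vanish.
The map in the statement then induces an isomorphism on the graded pieces of the
Leray filtration, and hence is an isomorphism. \hfill$\square$

\section{Properties of Chern classes}\label{chern}

We need three textbook facts about a complex vector bundle $E$ of rank $r\ge1$
over a manifold $B$; see \cite[Ch.~17]{H} and \cite[\S14]{MS}.

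\vspace{1ex}\noindent 1. Chern classes commute with pull-back and do not change
when $E$ is divided by a trivial subbundle. One has $c_i(E^*)=(-1)^ic_i(E)$, and
$c_1(L^{\otimes m})=m\,c_1(L)$ for a line bundle $L$.

\vspace{1ex}\noindent 2. Let $\PP(E)$ be the bundle of lines in $E$, with
tautological line bundle $\calO(-1)$, and put $h=-c_1(\calO(-1))$. Then
$1,h,\dots,h^{r-1}$ is a basis of $H^\bullet(\PP(E))$ over $H^\bullet(B)$, and
$$
\sum_{i=0}^r c_i(E)\,h^{r-i}=0.
$$

\noindent 3. If $c_r(E)=0$, some class in $H^{2r-1}(E\setminus 0)$ restricts to
a generator of $H^{2r-1}(\C^r\setminus 0)$ on every fibre. Indeed, the Thom class
in $H^{2r}(E,E\setminus0)$ maps to $c_r(E)$ in $H^{2r}(E)=H^{2r}(B)$, so it
lifts to $H^{2r-1}(E\setminus 0)$ by the exact sequence of the pair.

\section{Extending the cohomology of the general linear group}\label{gl}

Let $G=\mathrm{GL}_N(\C)$ act from the right on a manifold $X$. Let $Z$ be the
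Stiefel manifold of linearly independent $N$-tuples in $\C^{N^2+N}$. It is
$2N^2$-connected and is a principal $G$-bundle over a Grassmannian. Put
$$
P=X\times Z,\qquad B=P/G,\qquad E=P\times_G\C^N,
$$
where $[pg,v]=[p,gv]$. Then $E$ is a vector bundle of rank $N$ over the manifold
$B$, and $P$ is its frame bundle.

\begin{theorem}\label{criterion}
If $c_i(E)=0$ for all $i>0$, then $o_x^*:H^\bullet(X)\to H^\bullet(G)$ is
surjective for every $x\in X$.
\end{theorem}
{\em Proof } Choose $z\in Z$ and let $b=[x,z]\in B$. The orbit map $o_x$ is the
inclusion $g\mapsto(xg,zg)$ of the fibre of $P$ over $b$, followed by the
projection $P\to X$. This projection is an isomorphism on cohomology in degrees
up to $2N^2=\dim_{\mathbb R}G$. So it suffices to show that restriction from $P$
to its fibre is surjective.

Let $P_k\to B$ be the bundle of linearly independent $k$-tuples in $E$, with
fibre $P_{k,b}$ over $b$. Thus $P_0=B$ and $P_N=P$. We show by induction on $k$
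that $H^\bullet(P_k)\to H^\bullet(P_{k,b})$ is surjective. This is clear for
$k=0$.

For $k<N$, pull $E$ back to $P_k$ and divide by the trivial subbundle spanned by
the $k$ vectors. The quotient $F$ has rank $r=N-k$, and $c_r(F)=0$ by
Property~1. Taking the class of the last vector defines a map
$P_{k+1}\to F\setminus0$ over $P_k$. On each fibre it is the homotopy equivalence
$\C^N\setminus\C^k\to\C^r\setminus0$. Property~3 therefore provides
$y\in H^{2r-1}(P_{k+1})$ such that $1$ and $y$ restrict to a basis of the
cohomology of each fibre of $P_{k+1}\to P_k$.

By the ordinary Leray-Hirsch theorem for the bundle $P_{k+1,b}\to P_{k,b}$, the
ring $H^\bullet(P_{k+1,b})$ is generated by the restriction of $y$ and by classes
from $P_{k,b}$. The latter extend to $P_k$ by induction. Hence all these
generators extend to $P_{k+1}$. \hfill$\square$

\section{Moduli of smooth hypersurfaces}

Now take $N=n+1$ and $X=U_{n,d}$ with $d\ge3$. As the complement of the
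discriminant hypersurface, $X$ is smooth, connected and affine.

We recall the classical reason why stabilizers are finite. A matrix $A$ in the
Lie algebra of the stabilizer of $f$ satisfies $\sum_j(Ax)_j\,\partial_jf=0$.
The $\partial_jf$ vanish simultaneously only at $0$, so they form a regular
sequence. Each linear form $(Ax)_j$ thus lies in the ideal they generate, and
since they have degree $d-1\ge2$, we get $A=0$.

\begin{lemma}\label{polar}
For $X=U_{n,d}$ with $d\ge3$, the bundle $E$ of Section \ref{gl} has $c_i(E)=0$
for all $i>0$.
\end{lemma}

By Theorems \ref{criterion} and \ref{leray}, the lemma implies that the Leray
spectral sequence degenerates, and it gives the isomorphism of Theorem
\ref{main} as one of graded vector spaces.

\vspace{2mm}\noindent{\em Proof of Lemma \ref{polar} }
The function $[(f,z),v]\mapsto f(v)$ is well defined on $E$. On each fibre $E_b$
it is a form $f_b$ of degree $d$ whose derivative $\nabla f_b(v)\in E_b^*$ is
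non-zero for $v\ne0$. So we have the {\it polar map}
$$
\gamma:\PP(E)\to\PP(E^*),\qquad [v]\mapsto[\nabla f_b(v)],
$$
which commutes with the projections to $B$. Since $\nabla f_b$ is homogeneous of
degree $d-1$, the rule $v^{\otimes(d-1)}\mapsto\nabla f_b(v)$ defines an
isomorphism $\calO(-1)^{\otimes(d-1)}\iso\gamma^*\calO(-1)$. Hence $\gamma^*$
sends the hyperplane class of $\PP(E^*)$ to $(d-1)h$.

Write $c_i=c_i(E)$. The relation of Property~2 for $E$, and the pull-back under
$\gamma$ of the same relation for $E^*$, read
$$
\sum_{i=0}^N c_i\,h^{N-i}=0,\qquad
\sum_{i=0}^N(-1)^i(d-1)^{N-i}c_i\,h^{N-i}=0.
$$
Subtract the second from $(d-1)^N$ times the first. The term $h^N$ cancels, and
$1,h,\dots,h^{N-1}$ are independent over $H^\bullet(B)$, so
$$
(d-1)^{N-i}\left((d-1)^i-(-1)^i\right)c_i=0,\qquad i=1,\dots,N. \leqno{(1)}
$$
These coefficients are non-zero because $d-1\ge2$. \hfill$\square$

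\vspace{4mm}
It remains to choose the section $s$ in Theorem \ref{leray} so that it respects
{\bf products and mixed Hodge structures}. This is the only step that uses Hodge
theory. The ring $H^\bullet(G)$ is an exterior algebra on classes
$\eta_i\in H^{2i-1}(G)$, $1\le i\le N$, where $\eta_i$ spans a Hodge substructure
$\Q(-i)$ \cite[9.1.5]{D3}. In particular $W_{2i}H^{2i-1}(G)=\Q\eta_i$.

We use the following facts from \cite[Sect.~2.3 and 3.2]{D2}. Morphisms of mixed
Hodge structures are strict for the weight filtration $W$. For a smooth
quasi-projective variety, the graded pieces of $W$ are polarizable, hence
semisimple, and $W_kH^k$ is the image of $H^k$ of any smooth compactification.

Now $U_{n,d}$ is Zariski open in a projective space, which has no odd
cohomology. So $W_{2i-1}H^{2i-1}(U_{n,d})=0$, and $W_{2i}H^{2i-1}(U_{n,d})$ is
pure and semisimple. By strictness, $o_x^*$ maps it onto $\Q\eta_i$. Thus
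$\eta_i$ has a lift $y_i$ spanning a substructure $\Q(-i)$. The $y_i$ have odd
degree, so $s(\eta_i)=y_i$ defines a ring homomorphism. It is a section of
$o_x^*$ and a morphism of mixed Hodge structures. The bijection
$a\otimes b\mapsto\phi^*a\cup s(b)$ is then a morphism, and hence an
isomorphism, of graded rings and of mixed Hodge structures. This completes the
proof of Theorem \ref{main}. \hfill$\square$

\vspace{4mm}\noindent{\bf Examples } The derivation of (1) is valid with integer
coefficients and for all $d\ge2$, so it can be compared with known results.
\begin{enumerate}
\item For $i=N$ the coefficient is $(d-1)^{n+1}+(-1)^n$. This is the number
produced by the final intersection calculation in \cite{PS}.
\item For plane cubics we find $12c_1=6c_2=9c_3=0$, in agreement with the
relations $\alpha_1,\alpha_2,\alpha_3$ of \cite{FV}.
\item For $d=2$, relation (1) says only that $2c_i=0$ for odd $i$, the usual
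relation for a bundle with a non-degenerate quadratic form.
\end{enumerate}

\end{document}
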